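\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\km}{\kappa_{\max}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}

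\title[Robin tunneling by comparison of ground states]{Tunneling for the Robin Laplacian\\ by comparison of ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the tunneling formula of Helffer, Kachmar and Raymond for the semiclassical Robin Laplacian in a smooth symmetric planar domain with two points of maximal curvature. One a priori estimate shows that the ground state, divided by the ground state of the effective Hamiltonian, is almost constant along the boundary. The min-max principle then shows that the two operators have asymptotically equal spectral gaps. This comparison needs no single well problem, WKB expansion or interaction matrix, and it also applies to some degenerate maxima.
\end{abstract}

\maketitle

\section{Introduction}

A strongly attractive Robin condition confines the low-lying eigenfunctions of the Laplacian to a thin layer along the boundary. Inside this layer, the maxima of the curvature behave like potential wells. When a symmetry exchanges two such wells, the first two eigenvalues are exponentially close. Helffer, Kachmar and Raymond \cite{HKR} proved that their difference is correctly predicted by a Schr\"odinger operator on the boundary, although this operator approximates each eigenvalue only up to a power of the semiclassical parameter.

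The purpose of this paper is to prove their theorem by comparing the two spectral gaps directly, without computing either of them.

\subsection{Definition of the operator}
We work under the hypotheses of \cite{HKR}.

\begin{assumption}\label{hyp1}
The set $\Omega\subset\R^2$ is a smooth domain, bounded or not, whose boundary $\Gamma$ is compact.
\end{assumption}

The boundary may have several components. Let $\nu$ be the outward unit normal and $\kappa$ the curvature, with the sign that makes it positive when $\Omega$ is a disc.

\begin{assumption}\label{hyp2}~
\begin{enumerate}[\rm i)]
\item The reflection in the $y$-axis preserves $\Omega$.
\item The maximum $\km$ of $\kappa$ is reached at exactly two points. They lie off the axis, on the same component $\Gamma_0$ of $\Gamma$.
\item At these points, $\kappa''<0$, the derivatives being taken with respect to arc length.
\end{enumerate}
\end{assumption}

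For $h>0$, let $\mathcal L_h=-h^2\Delta$, with the boundary condition $h^{1/2}\partial_\nu u=u$. Its quadratic form is
\[
H^1(\Omega)\ni u\longmapsto h^2\int_\Omega|\nabla u|^2\,dx-h^{3/2}\int_\Gamma|u|^2\,ds\,.
\]
We denote by $\mu_1(h)\le\mu_2(h)\le\dots$ its min-max values, and we use the following standard facts. The essential spectrum is contained in $[0,\infty)$, so that negative min-max values are eigenvalues. Eigenfunctions are smooth on $\overline\Omega$. If $\mu_1(h)<0$, this eigenvalue is simple and, by the maximum principle and Hopf's lemma, it has an eigenfunction which is positive on $\overline\Omega$.

\subsection{Known results}

\subsubsection{About the effective Hamiltonian}
The reflection exchanges the two maxima and therefore preserves $\Gamma_0$. We identify $\Gamma_0$ with $\T=\R/2L\mathbb Z$, where $2L=|\Gamma_0|$, by means of the arc length $s$ measured from a point of the axis. The reflection becomes $s\mapsto-s$, and the maxima are at $\pm s_0$ with $0<s_0<L$. Set
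\[
\hbar=h^{1/4}\,,\qquad \fv=\km-\kappa\,,\qquad \cM=-\hbar^2\partial_s^2+\fv\quad\text{on }L^2(\T)\,,
\]
and let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $\cM$. The effective Hamiltonian is $-h-\km h^{3/2}+h^{3/2}\cM$, with eigenvalues
\[
\mu_j^\eff(h)=-h-\km h^{3/2}+h^{3/2}\lambda_j\,.
\]
The role of $\km$ was found in \cite{Pan,EMP}, and complete expansions for one non-degenerate maximum were obtained in \cite{HK}. Pankrashkin and Popoff \cite{PP} proved that $\mu_j(h)=\mu_j^\eff(h)+\cO(h^2)$ for fixed $j$.

\subsubsection{About the double well on the circle}
Let $\gamma=\sqrt{\fv''(s_0)/2}$ and
\begin{align*}
\mathsf S_\su&=2\int_0^{s_0}\sqrt{\fv}\,ds\,,&
\mathsf A_\su&=\exp\Big(-\int_{-s_0}^0\frac{(\sqrt{\fv})'-\gamma}{\sqrt{\fv}}\,ds\Big)\,,\\
\mathsf S_\sd&=2\int_{s_0}^L\sqrt{\fv}\,ds\,,&
\mathsf A_\sd&=\exp\Big(-\int_{s_0}^L\frac{(\sqrt{\fv})'-\gamma}{\sqrt{\fv}}\,ds\Big)\,.
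\end{align*}
The one dimensional splitting formula is\footnote{In the arXiv version of \cite{HKR}, $\mathsf A_\su$ is printed with $+\gamma$. The sign used here is the one for which the integral converges at $-s_0$.}
\begin{equation}\label{eq.1D}
\mu_2^\eff(h)-\mu_1^\eff(h)=4h^{\frac{13}{8}}\sqrt{\frac\gamma\pi}\,\Big(\mathsf A_\su\sqrt{\fv(0)}\,e^{-\mathsf S_\su/\hbar}+\mathsf A_\sd\sqrt{\fv(L)}\,e^{-\mathsf S_\sd/\hbar}\Big)\big(1+\cO(\hbar)\big)\,.
\end{equation}
It belongs to the classical theory of double wells \cite{Har,HS} and is quoted as known in \cite{HKR}. A detailed proof for antipodal wells is in \cite{BHR}.

\subsection{Statement of the main result}

\begin{theorem}\label{thm.main}
Under Assumptions \ref{hyp1} and \ref{hyp2}, as $h\to0$,
\begin{equation}\label{eq.main}
\mu_2(h)-\mu_1(h)=\big(1+\cO(h^{1/8})\big)\big(\mu_2^\eff(h)-\mu_1^\eff(h)\big)\,,
\end{equation}
and the last factor is given by \eqref{eq.1D}.
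\end{theorem}

This contains \cite[Theorem 1.6]{HKR}, which states that the two gaps are equivalent. The only earlier proof that we know is the original one. It follows the method of Helffer and Sj\"ostrand \cite{HS}: one introduces an operator for each well, constructs WKB solutions to all orders, compares them with the single well ground states through sharp tangential Agmon estimates, and evaluates an interaction matrix. That computation carries a smaller relative remainder, $\cO(h^{1/4})$, than \eqref{eq.main}. Single well states and their interaction are also the basis of the related works on corners \cite{HP} and on magnetic curvature wells \cite{FHK,HKS}.

We use instead the principle that two operators with comparable ground states have comparable gaps. It is due to Kirsch and Simon \cite{KS}; see also the perturbation argument of Holley and Stroock \cite{HoS}. The ground state transform was applied to one dimensional tunneling by Jona-Lasinio, Martinelli and Scoppola \cite{JMS}. The decomposition along the first normal mode is the usual Born--Oppenheimer one, used for this operator in \cite{PP} and \cite[Section 7]{HKR}. Lemmas \ref{lem.Agmon} and \ref{lem.energy} are variants of results of \cite{HK} and \cite{PP}, and we prove them here. The new step is Proposition \ref{prop.key}. It gives the ground state with a small \emph{relative} error along all of $\Gamma_0$, including the arcs where it is exponentially small.

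\subsection{Organization of the paper and strategy of the proof}
Let $f$ be the ground state of $\cM$.
\begin{enumerate}[-]
\item In Section \ref{sec.1D}, we study $\cA=-f^{-2}\partial_sf^2\partial_s$. Its first nonzero eigenvalue is exponentially small. Nevertheless, on \emph{even} functions, it satisfies a coercive estimate in the \emph{unweighted} $L^2$ norm, because half of the circle contains only one well.
\item In Section \ref{sec.tub}, we localize near $\Gamma_0$ and locate the first eigenvalue.
\item In Section \ref{sec.approx}, we divide an even eigenfunction by $f$. The coercive estimate shows that the quotient hardly depends on $s$.
\item In Section \ref{sec.gap}, we deduce \eqref{eq.main}.
\item Section \ref{sec.formula} is not needed for \eqref{eq.main}. It derives the known formula \eqref{eq.1D} from the same coercive estimate, for any position of the wells, so that no tunneling result has to be quoted.
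\end{enumerate}

\begin{notation}
Functions are real valued and $\hbar$ is small enough. The positive constants $c$ and $C$ do not depend on $\hbar$. Subscripts $s$ and $\tau$ denote partial derivatives. The norm $\|\cdot\|$ is the $L^2$ norm for the Lebesgue measure on the set where the function is defined.
\end{notation}

\section{Two operators in dimension one}\label{sec.1D}

\subsection{On a half line}
Let $\cN=-\partial_\tau^2+1$ on $L^2(\R_+)$, with domain $\{p\in H^2(\R_+):p'(0)=-p(0)\}$. Its spectrum is $\{0\}\cup[1,\infty)$, and its kernel is spanned by the unit vector
\[
\xi(\tau)=\sqrt2\,e^{-\tau}\,.
\]
An integration by parts gives $\langle\cN p,p\rangle=\|p'+p\|^2$. If $p$ is in the domain and orthogonal to $\xi$, this is at least $\|p\|^2$, and therefore
\begin{equation}\label{eq.N}
\tfrac15\|p\|_{H^1(\R_+)}^2\le\langle\cN p,p\rangle\le\|\cN p\|^2\,.
\end{equation}

\subsection{On the circle}
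The ground state $f$ of $\cM$ is chosen positive and normalized. It is even. For smooth $\varphi$ on $\T$, we have
\begin{equation}\label{eq.gs1}
(\cM-\lambda_1)(f\varphi)=\hbar^2f\cA\varphi\,,\qquad
\langle(\cM-\lambda_1)(f\varphi),f\varphi\rangle=\hbar^2\int_\T f^2\varphi'^2\,ds\,,
\end{equation}
where $\cA\varphi=-f^{-2}(f^2\varphi')'=-\varphi''-2(f'/f)\varphi'$.

\begin{lemma}\label{lem.f}
Let $K=\max_\T\sqrt{\fv}$.
\begin{enumerate}[\rm (i)]
\item We have $0<\lambda_1\le C\hbar$ and $\lambda_2-\lambda_1\le C\hbar^2$.
\item We have $|f'|\le K\hbar^{-1}f$, $|f''|\le K^2\hbar^{-2}f$ and $f\ge ce^{-KL/\hbar}$.
\item There is $s_*\in(0,L)$, depending on $\hbar$, such that
\[
f(\sigma)\le Ce^{-|s-\sigma|/\sqrt\hbar}f(s)\qquad\text{if }\ 0\le\sigma\le s\le s_*\ \text{ or }\ s_*\le s\le\sigma\le L\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\lambda_1>0$. Since $\fv\le C(s-s_0)^2$, a bump function of width $\sqrt\hbar$ at $s_0$ gives $\lambda_1\le C\hbar$. Thus $\int\fv f^2\to0$, and the probability measure $f^2ds$ concentrates at $\pm s_0$. For $\varphi=\sin(\pi s/L)$, we get $\|f\varphi\|\ge c$. As $f\varphi\perp f$, \eqref{eq.gs1} gives $\lambda_2-\lambda_1\le C\hbar^2$.

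(ii) The bound on $f''$ follows from $\hbar^2f''=(\fv-\lambda_1)f$. The periodic function $b=f'/f$ satisfies $b'+b^2=f''/f$, and $b'=0$ at its extrema. Hence $|b|\le K/\hbar$. The lower bound follows, since $\max f\ge(2L)^{-1/2}$.

(iii) We work on $[0,L]$, where $s_0$ is the only zero of $\fv$ and $\fv''(s_0)>0$. The sets $\{\fv<\lambda_1\}$ and $\{\fv<\lambda_1+\hbar\}$ are intervals around $s_0$, and the second has length $\ell\le C\sqrt\hbar$. The derivative $f'$ vanishes at $0$ and $L$, decreases on the first interval and increases on either side of it. So this interval contains a point $s_*$ such that $f'\ge0$ on $[0,s_*]$ and $f'\le0$ on $[s_*,L]$.

Let $0\le\sigma\le s\le s_*$ and $d=(s-\sigma-\ell)_+$. On $(\sigma,\sigma+d)$ we have $f''\ge\hbar^{-1}f$. Since $f'(\sigma)\ge0$, it follows that
\begin{equation}\label{eq.cosh}
f(s)\ge f(\sigma+d)\ge f(\sigma)\cosh\big(d/\sqrt\hbar\big)\,.
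\end{equation}
This proves the claim on $[0,s_*]$. The argument on $[s_*,L]$ is the same, starting from $L$.
\end{proof}

\begin{lemma}\label{lem.even}
For every smooth even function $m$ on $\T$,
\[
\|m'\|+\hbar\|m''\|\le C\hbar^{1/2}\|\cA m\|\,.
\]
\end{lemma}

\begin{proof}
We have $m'(0)=m'(L)=0$. Integrate $(f^2m')'=-f^2\cA m$ from $0$ if $0\le s\le s_*$, and from $L$ if $s_*\le s\le L$. In both cases, Lemma \ref{lem.f}\,(iii) gives
\[
|m'(s)|\le C\int_0^Le^{-2|s-\sigma|/\sqrt\hbar}\,|\cA m(\sigma)|\,d\sigma\,.
\]
Young's convolution inequality yields the bound on $m'$. Finally, $\hbar|m''|\le\hbar|\cA m|+2K|m'|$.
\end{proof}

\section{Reduction to a neighborhood of the boundary}\label{sec.tub}

We replace $\mathcal L_h$ by $\cH=h^{-3/2}(\mathcal L_h+h)+\km$, whose quadratic form is
\[
q(w)=\int_\Omega\big(\hbar^2|\nabla w|^2+(\hbar^{-2}+\km)w^2\big)\,dx-\int_\Gamma w^2\,ds\,.
\]
If $\Lambda_j$ are its min-max values, \eqref{eq.main} reads
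\begin{equation}\label{eq.goal}
\Lambda_2-\Lambda_1=\big(1+\cO(\hbar^{1/2})\big)(\lambda_2-\lambda_1)\,.
\end{equation}
When $\cH u=\Lambda u$ and $\varphi$ is bounded and Lipschitz, testing the equation against $\varphi^2u$ gives
\begin{equation}\label{eq.gs2}
q(\varphi u)-\Lambda\|\varphi u\|^2=\hbar^2\int_\Omega u^2|\nabla\varphi|^2\,dx\,.
\end{equation}

\subsection{Boundary coordinates}
Let $t$ be the distance to $\Gamma$. For a small fixed $\delta>0$, the set $\{x\in\Omega:t<\delta\}$ is a disjoint union of collars, one for each component of $\Gamma$. In the normal coordinates $(s,t)$ of a collar, the metric is $a^2ds^2+dt^2$, with $a=1-t\kappa(s)\in[\frac12,\frac32]$. We call $\cV$ the collar of $\Gamma_0$. On $\Omega$, the words even and odd refer to the reflection, which acts on $\cV$ by $(s,t)\mapsto(-s,t)$.

We remove the boundary term from $q$ by the classical device of completing a square. In each collar, choose a Lipschitz function $\theta(t)$ with $\theta(0)=1$ and $\theta(\delta)=0$, and let $X=-\theta\nabla t$. Outside the collars, let $X=0$ and $\theta=0$. Since $X=\nu$ on $\Gamma$, we have $\int_\Gamma w^2\,ds=\int_\Omega\operatorname{div}(w^2X)\,dx$. As $\operatorname{div}X=-\theta'+\theta\kappa/a$, this gives
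\begin{equation}\label{eq.square}
q(w)=\|\hbar\nabla w-\hbar^{-1}wX\|^2+\int_\Omega Vw^2\,dx\,,\qquad
V=\frac{1-\theta^2}{\hbar^2}+\theta'+\km-\frac{\theta\kappa}{a}\,.
\end{equation}

\subsection{A normal Agmon estimate}

\begin{lemma}\label{lem.Agmon}
If $\cH u=\Lambda u$, with $\|u\|=1$ and $\Lambda\le\hbar^{1/2}$, then
\[
\int_{\cV}e^{t/\hbar^2}\big(u^2+\hbar^4|\nabla u|^2\big)\,dx\le C\,,\qquad
\int_{\Omega\setminus\cV}u^2\,dx\le C\hbar^{-2}e^{-\delta/\hbar^2}\,.
\]
\end{lemma}

\begin{proof}
Take $\theta=(1-t/\hbar^2)_+$ in $\cV$, and $\theta=1-t^2/\delta^2$ in the other collars. Then $V\ge-2\hbar^{-2}$ in $\cV$, and $V=\hbar^{-2}+\km$ off the support of $X$. In the other collars, $\kappa$ stays away from $\km$, so that
\[
V\ge\hbar^{-2}\delta^{-2}t^2-Ct+\km-\kappa\ge\km-\kappa-C\hbar^2\ge c\,.
\]
Let $\omega=t/(2\hbar^2)$ in $\cV$ and $\omega=\delta/(2\hbar^2)$ elsewhere, and let $w=e^\omega u$. By \eqref{eq.gs2}, we have $q(w)=\Lambda\|w\|^2+\frac14\hbar^{-2}\int_{\cV}w^2\,dx$. Comparing with \eqref{eq.square}, we obtain
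\[
\|\hbar\nabla w-\hbar^{-1}wX\|^2+\frac1{2\hbar^2}\int_{\cV}w^2\,dx+\frac c2\int_{\Omega\setminus\cV}w^2\,dx
\le\frac C{\hbar^2}\int_{\cV\cap\{t<\hbar^2\}}w^2\,dx\le\frac{C}{\hbar^2}\,.
\]
The lemma follows, since $\hbar^2e^\omega|\nabla u|\le\hbar\,|\hbar\nabla w-\hbar^{-1}wX|+\frac32|w|$.
\end{proof}

\subsection{The rescaled operator}
In $\cV$, we set $\tau=t/\hbar^2$ and $\widehat w(s,\tau)=\hbar\,w(s,\hbar^2\tau)$. Thus $w^2dx=\widehat w^2a\,ds\,d\tau$ and $a=1-\hbar^2\tau\kappa$. The boundary condition becomes $\widehat w_\tau=-\widehat w$ at $\tau=0$, and $\cH$ becomes
\begin{equation}\label{eq.Hhat}
\widehat{\cH}=-\hbar^2a^{-1}\partial_sa^{-1}\partial_s+\hbar^{-2}\cN+\kappa a^{-1}\partial_\tau+\km
=\cM+\hbar^{-2}\cN-\hbar^2\mathcal R\,,
\end{equation}
where
\[
\mathcal R=(a^{-2}-1)\partial_s^2-a^{-3}a_s\partial_s-\hbar^{-2}\kappa a^{-1}(\partial_\tau+1)+\tau\kappa^2a^{-1}\,.
\]

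Fix a smooth function $\chi_0:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let
\[
\chi(\tau)=\chi_0(\tau-T)\,,\qquad T=(2KL+1)/\hbar\,.
\]
We also regard $\chi$ as a function on $\Omega$, equal to $0$ outside $\cV$. Functions of the form $\chi\widehat w$ are extended by $0$ to $\Sigma=\T\times[0,\infty)$. For $\tau\le T+1$, we have $\hbar\tau\le C$ and $a=1+\cO(\hbar)$. Hence an eigenfunction as in Lemma \ref{lem.Agmon} satisfies
\begin{equation}\label{eq.decay}
\int_{\{\tau<T+1\}}e^\tau\big(\widehat u^2+\widehat u_\tau^2\big)\,ds\,d\tau\le C\,,\qquad
\|(1-\chi)u\|=\cO(\hbar^\infty)\,,\qquad\|\chi\widehat u\|=1+\cO(\hbar)\,.
\end{equation}
The value of $T$ is chosen so that the cut-off errors remain negligible after division by $f$. Indeed, by Lemma \ref{lem.f}\,(ii),
\begin{equation}\label{eq.cut}
\int_{\{T<\tau<T+1\}}\big(\widehat u^2+\widehat u_\tau^2\big)\,ds\,d\tau\le Ce^{-T}\le Ce^{-1/\hbar}\min f^2\,.
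\end{equation}

\begin{lemma}\label{lem.energy}
We have $\Lambda_1=\lambda_1+\cO(\hbar^2)$.
\end{lemma}

\begin{proof}
Suppose that $w$ vanishes outside $\cV\cap\{\tau\le T+1\}$. Formula \eqref{eq.square}, with $\theta=1$ on this set, reads
\[
q(w)=\int_\Sigma\Big(\hbar^2a^{-1}\widehat w_s^2+\fv\,\widehat w^2+\hbar^{-2}a(\widehat w_\tau+\widehat w)^2-\hbar^2\km\kappa\,\tau\widehat w^2\Big)\,ds\,d\tau\,.
\]
For $\widehat w=f\xi\chi$, we find $q(w)\le(1+C\hbar)\lambda_1+C\hbar^2$ and $\|w\|=1+\cO(\hbar)$. Since $\lambda_1\le C\hbar$, this gives $\Lambda_1\le\lambda_1+C\hbar^2$. In particular $\mu_1(h)<0$, and $\cH$ has a positive normalized ground state $u_1$.

For $w=\chi u_1$, the same formula and \eqref{eq.gs2}, \eqref{eq.decay} give
\[
\Lambda_1\|w\|^2+\cO(\hbar^\infty)=q(w)\ge(1-C\hbar)\lambda_1\|\widehat w\|^2-C\hbar^2\ge\lambda_1-C\hbar^2\,.
\]
As $\|w\|=1+\cO(\hbar^\infty)$, the lower bound follows.
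\end{proof}

\section{Approximation of the even eigenfunctions}\label{sec.approx}

\subsection{Main result}

\begin{proposition}\label{prop.key}
Fix $C_0>0$. Let $u$ be an even normalized eigenfunction of $\cH$ whose eigenvalue satisfies $|\Lambda-\lambda_1|\le C_0\hbar^2$, and let $U=\chi\widehat u/f$. After replacing $u$ by $-u$ if necessary, we have $U(s,\tau)=m(s)\xi(\tau)+r(s,\tau)$, with
\[
\sup_{s\in\T}|m(s)-1|\le C\hbar^{1/2}\,,\qquad\sup_{s\in\T}\|r(s,\cdot)\|_{H^1(\R_+)}\le C\hbar^2\,.
\]
\end{proposition}

The function $U$ is smooth and compactly supported in $\Sigma$. It is even in $s$ and satisfies $U_\tau=-U$ at $\tau=0$. We define
\[
m(s)=\int_0^\infty U(s,\tau)\xi(\tau)\,d\tau\,,\qquad r=U-m\xi\,,\qquad\cP=\cA+\hbar^{-4}\cN\,,
\]
and we write $\|r\|_*^2=\|r\|^2+\|r_\tau\|^2$. We first bound $m'$ and $r$ in terms of $\cP U$, and then use the eigenvalue equation to bound $\cP U$.

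\subsection{Estimating $m'$ and $r$}
For each $s$, the functions $r(s,\cdot)$ and $r_s(s,\cdot)$ belong to the domain of $\cN$ and are orthogonal to $\xi$. The decomposition $\cP U=(\cA m)\xi+\cP r$ is orthogonal, so Lemma \ref{lem.even} gives
\begin{equation}\label{eq.m}
\|m'\|+\hbar\|m''\|\le C\hbar^{1/2}\|\cP U\|\,.
\end{equation}
An integration by parts in $s$ and the bound $|f'/f|\le K/\hbar$ give
\[
\|r_{ss}\|^2+2\hbar^{-4}\langle\cN r_s,r_s\rangle+\hbar^{-8}\|\cN r\|^2=\|-r_{ss}+\hbar^{-4}\cN r\|^2\le2\|\cP U\|^2+8K^2\hbar^{-2}\|r_s\|^2\,.
\]
We apply \eqref{eq.N} to $r_s$ and $r$. The last term is then absorbed by the second one, and
\begin{equation}\label{eq.r}
\|r_{ss}\|+\hbar^{-2}\|r_s\|_*+\hbar^{-4}\|r\|_*\le C\|\cP U\|\,.
\end{equation}

\subsection{Estimating $\cP U$}
By \eqref{eq.gs1} and \eqref{eq.Hhat}, the eigenvalue equation becomes
\[
\cP U=\hbar^{-2}(\Lambda-\lambda_1)U+f^{-1}\mathcal R(fU)+\hbar^{-2}f^{-1}[\widehat{\cH},\chi]\widehat u\,.
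\]
The commutator equals $-\hbar^{-2}(2\chi'\partial_\tau+\chi'')+\kappa a^{-1}\chi'$. By \eqref{eq.cut}, the last term therefore has norm $\cO(\hbar^\infty)$. The other two terms are supported where $\hbar\tau\le C$, and there $|a^{-2}-1|+|a_s|\le C\hbar^2\tau$. By Lemma \ref{lem.f}\,(ii), they are bounded pointwise by
\[
C\big((1+\tau)|U|+|U_s|+\hbar|U_{ss}|+\hbar^{-2}|U_\tau+U|\big)\,.
\]
Now $U_\tau+U=r_\tau+r$ and $(1+\tau)|U|\le(1+\tau)\xi|m|+C\hbar^{-1}|r|$. Hence
\begin{equation}\label{eq.PU}
\|\cP U\|\le1+C\big(\|m\|+\|m'\|+\hbar\|m''\|+\hbar^{-2}\|r\|_*+\|r_s\|+\hbar\|r_{ss}\|\big)\,.
\end{equation}
It remains to control $\|m\|$. Since $f^2ds$ is a probability measure, there is $s_1\in\T$ such that
\begin{equation}\label{eq.s1}
m(s_1)^2=\int_\T f^2m^2\,ds=\|\chi\widehat u\|^2-\|fr\|^2\,.
\end{equation}
Thus $|m(s_1)|\le2$ and $\|m\|\le C(1+\|m'\|)$. Inserting this, \eqref{eq.m} and \eqref{eq.r} in \eqref{eq.PU}, we get $\|\cP U\|\le C+C\hbar^{1/2}\|\cP U\|$. Therefore $\|\cP U\|\le C$.

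\subsection{End of the proof of Proposition \ref{prop.key}}
By \eqref{eq.r} and the Sobolev inequality in the variable $s$,
\[
\sup_{s\in\T}\|r(s,\cdot)\|_{H^1(\R_+)}\le C\big(\|r\|_*+\|r_s\|_*\big)\le C\hbar^2\,.
\]
In particular $\|fr\|\le C\hbar^2$, so that \eqref{eq.s1} and \eqref{eq.decay} give $m(s_1)=\pm1+\cO(\hbar)$. By \eqref{eq.m}, we have $\sup|m-m(s_1)|\le C\|m'\|\le C\hbar^{1/2}$. \qed

\section{Comparison of the two splittings}\label{sec.gap}

We now prove \eqref{eq.goal}. Write $g=\lambda_2-\lambda_1$. The ground state $u_1$ is even, so by Lemma \ref{lem.energy} we may apply Proposition \ref{prop.key} to $U=\chi\widehat u_1/f$. No change of sign is needed, since $u_1>0$.

\subsection{Upper bound}
Let $f\varphi_2$ be a normalized eigenfunction of $\cM$ for $\lambda_2$. It is orthogonal to $f$, so $\varphi_2$ vanishes somewhere. With \eqref{eq.gs1}, this gives
\[
1\le\max\varphi_2^2\le2L\|\varphi_2'\|^2\le\frac{2Lg}{\hbar^2\min f^2}\,.
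\]
Let $\varphi=c_1+c_2\varphi_2$, with $c_1^2+c_2^2=1$. Then $\|f\varphi\|=1$, $\hbar^2\|f\varphi'\|^2\le g$ and $\varphi^2\le2\max\varphi_2^2$.

We use the trial function $w=\chi\varphi(s)u_1$, for which $\widehat w=f\varphi U$. By Proposition \ref{prop.key}, we have $\int_0^\infty U^2d\tau=1+\cO(\hbar^{1/2})$ uniformly in $s$. Hence $\|w\|^2=1+\cO(\hbar^{1/2})$. By \eqref{eq.gs2} and \eqref{eq.cut},
\begin{align*}
q(w)-\Lambda_1\|w\|^2&=\int_{\{\tau<T+1\}}\big(\hbar^2a^{-1}f^2\varphi'^2U^2+\hbar^{-2}a\,\varphi^2\chi'^2\widehat u_1^2\big)\,ds\,d\tau\\
&\le\big(1+C\hbar^{1/2}+C\hbar^{-4}e^{-1/\hbar}\big)g\,.
\end{align*}
These trial functions span a two dimensional space. The min-max principle yields
\begin{equation}\label{eq.upper}
\Lambda_2-\Lambda_1\le(1+C\hbar^{1/2})g\,.
\end{equation}

\subsection{Lower bound}
By \eqref{eq.upper} and Lemmas \ref{lem.f}\,(i) and \ref{lem.energy}, we have $\Lambda_2=\lambda_1+\cO(\hbar^2)$. So $\Lambda_2$ is an eigenvalue, and it has a normalized eigenfunction $u_2\perp u_1$ which is even or odd. Suppose that it is even. For a suitable sign of $u_2$, Proposition \ref{prop.key} then gives $\|\chi\widehat u_j-f\xi\|\le C\hbar^{1/2}$ for $j=1,2$. By \eqref{eq.decay}, $\|u_1-u_2\|\le C\hbar^{1/2}$, which contradicts orthogonality. Thus $u_2$ is odd, and so is $\psi=u_2/u_1$.

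For each fixed $\tau$, the function $f\psi(\cdot,\tau)$ is therefore orthogonal to $f$, and \eqref{eq.gs1} gives
\begin{equation}\label{eq.line}
\hbar^2\int_\T f^2\psi_s^2\,ds\ge g\int_\T f^2\psi^2\,ds\,.
\end{equation}
Consider the layer $\Sigma_0=\{\tau\le|\ln\hbar|\}$. There $\chi=1$ and $\xi\ge\hbar$, while $|r|\le C\hbar^2$ by Proposition \ref{prop.key} and the embedding $H^1(\R_+)\subset L^\infty(\R_+)$. Hence
\begin{equation}\label{eq.ratio}
\widehat u_1(s,\tau)=f(s)\xi(\tau)\big(1+\cO(\hbar^{1/2})\big)\qquad\text{uniformly on }\Sigma_0\,.
\end{equation}
Let $\zeta\in C_c^\infty(\R^2)$ be equal to $1$ near $0$. We apply \eqref{eq.gs2} with $u=u_1$ and $\varphi=\zeta(\cdot/R)\psi$, and keep on the right only the tangential derivative in the layer. As $R\to\infty$, $\varphi u_1\to u_2$ in $H^1(\Omega)$, and we obtain
\[
\Lambda_2-\Lambda_1\ge\hbar^2\int_{\Sigma_0}a^{-1}\widehat u_1^2\psi_s^2\,ds\,d\tau\,.
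\]
Using \eqref{eq.ratio}, then \eqref{eq.line}, then \eqref{eq.ratio} again, we deduce that
\[
\Lambda_2-\Lambda_1\ge(1-C\hbar^{1/2})\,g\int_{\Sigma_0}a\,\widehat u_1^2\psi^2\,ds\,d\tau=(1-C\hbar^{1/2})\,g\int_{\Sigma_0}a\,\widehat u_2^2\,ds\,d\tau\,.
\]
By Lemma \ref{lem.Agmon}, the last integral is $1-\cO(\hbar)$. Together with \eqref{eq.upper}, this proves \eqref{eq.goal}, and hence \eqref{eq.main}. \qed

\begin{remark}
The condition $\kappa''(\pm s_0)<0$ was used only in Lemma \ref{lem.f}\,(iii). Suppose instead that, near $s_0$, the curvature is monotone on each side of $s_0$. The two sublevel sets in that proof are still intervals, $\ell\to0$, and \eqref{eq.cosh} still holds. Lemma \ref{lem.even} and the subsequent estimates then hold with the error $\hbar^{1/2}+\ell$ in place of $\hbar^{1/2}$. So the two gaps remain equivalent for such maxima, even infinitely flat ones.
\end{remark}

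\section{The splitting formula on the circle}\label{sec.formula}

For completeness, we prove \eqref{eq.1D}. We combine Lemma \ref{lem.even} with two classical tools: an explicit one dimensional WKB function, and the expression of a small gap through a capacity, familiar from the theory of metastable diffusions.

\subsection{The ground state}
On $J=(-s_0,2L-s_0)$, the function $\Phi(s)=|\int_{s_0}^s\sqrt{\fv}\,d\sigma|$ is smooth. Its derivative vanishes only at $s_0$, and $\Phi''(s_0)=\gamma$. We can thus define smooth functions $\beta_0,\beta_1$ on $J$, vanishing at $s_0$, by
\[
2\Phi'\beta_0'=\gamma-\Phi''\,,\qquad2\Phi'\beta_1'=\gamma_1+\beta_0''+\beta_0'^2\,,\qquad\text{where }\gamma_1=-(\beta_0''+\beta_0'^2)(s_0)\,.
\]
Let $W=\exp(-\Phi/\hbar+\beta_0+\hbar\beta_1)$ and $\lambda=\gamma\hbar+\gamma_1\hbar^2$. Differentiating twice gives $(\cM-\lambda)W=\cO(\hbar^3)W$, locally uniformly on $J$. Moreover,
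\begin{equation}\label{eq.W}
W(0)^2=\mathsf A_\su e^{-\mathsf S_\su/\hbar}\big(1+\cO(\hbar)\big)\,,\qquad W(L)^2=\mathsf A_\sd e^{-\mathsf S_\sd/\hbar}\big(1+\cO(\hbar)\big)\,.
\end{equation}

Fix $\eta\in C_c^\infty(J;[0,1])$, equal to $1$ near $[0,L]$. We regard $\eta W$ as a function on $\T$ and set
\[
G(s)=(\eta W)(s)+(\eta W)(-s)>0\,.
\]
At a point of $J\setminus[0,L]$, the phase $\Phi$ is strictly larger than at the reflected point. This has two consequences. First, $c\le Ge^{\Phi/\hbar}\le C$ on $[0,L]$. Second, the terms containing derivatives of $\eta$ are exponentially small relative to $G$, so that $(\cM-\lambda)G=\cO(\hbar^3)G$ on $\T$. Integrating against $f>0$, we get $\lambda_1=\lambda+\cO(\hbar^3)$.

The even positive function $m=G/f$ therefore satisfies $|\cA m|\le C\hbar m$. By Lemma \ref{lem.even}, $\|m'\|\le C\hbar^{3/2}\|m\|$. Hence $f$ is a constant multiple of $G$, up to a factor $1+\cO(\hbar^{3/2})$, uniformly on $\T$.

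\subsection{Computation of the splitting}
We may choose $\varphi_2$ even or odd. If it were even, Lemmas \ref{lem.even} and \ref{lem.f}\,(i) would give $\|\varphi_2'\|\le C\hbar^{1/2}\|\varphi_2\|$, which is impossible because $\varphi_2$ vanishes somewhere. So it is odd and, by \eqref{eq.gs1},
\[
\lambda_2-\lambda_1=\big(1+\cO(\hbar^{3/2})\big)\hbar^2Z^{-2}\,,\qquad Z=\sup\big\{\|G\varphi\|:\varphi\in H_0^1(0,L),\ \|G\varphi'\|=1\big\}\,,
\]
where the norms are from now on taken on $(0,L)$. For such a function $\varphi$, the Cauchy--Schwarz inequality and the growth of $\Phi$ away from $s_0$ give
\[
G(s)^2|\varphi(s)-\varphi(s_0)|^2\le G(s)^2\Big|\int_{s_0}^sG^{-2}\,d\sigma\Big|\le C\,.
\]
Thus $\|G\varphi\|=|\varphi(s_0)|\,\|G\|+\cO(1)$. Let $I_\su=\int_0^{s_0}G^{-2}ds$ and $I_\sd=\int_{s_0}^LG^{-2}ds$. By the Cauchy--Schwarz inequality again, $\varphi(s_0)^2(I_\su^{-1}+I_\sd^{-1})\le1$, with equality when $G^2\varphi'$ is constant on each side of $s_0$. Therefore
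\begin{equation}\label{eq.Z}
Z=\|G\|\,\big(I_\su^{-1}+I_\sd^{-1}\big)^{-1/2}+\cO(1)\,.
\end{equation}

For small $s\ge0$, we have $G(s)=2W(0)\cosh\big(\hbar^{-1}\int_0^s\sqrt{\fv}\,d\sigma\big)(1+\cO(s))$, and a similar formula holds near $L$. Since $\int_0^\infty(\cosh y)^{-2}dy=1$, Laplace's method gives, up to factors $1+\cO(\hbar)$,
\[
I_\su^{-1}=\frac4\hbar\sqrt{\fv(0)}\,W(0)^2\,,\qquad I_\sd^{-1}=\frac4\hbar\sqrt{\fv(L)}\,W(L)^2\,,\qquad\|G\|^2=\sqrt{\frac{\pi\hbar}\gamma}\,.
\]
The first term in \eqref{eq.Z} is thus exponentially large, and
\[
\lambda_2-\lambda_1=4\sqrt{\frac{\gamma\hbar}\pi}\,\Big(\sqrt{\fv(0)}\,W(0)^2+\sqrt{\fv(L)}\,W(L)^2\Big)\big(1+\cO(\hbar)\big)\,.
\]
We insert \eqref{eq.W} and multiply by $h^{3/2}$. This gives \eqref{eq.1D} and completes the proof of Theorem \ref{thm.main}. \qed

\end{document}
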